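\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The BPBp for compact operators on $C_0(L)$]{A short proof of a Bishop-Phelps-Bollob\'as theorem for compact operators on $C_0(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dantas, Garc\'ia, Maestre and Mart\'in proved that the Bishop-Phelps-Bollob\'as property for compact operators passes from a pair $(c_0,Y)$ to all the pairs $(C_0(L),Y)$. We give a short proof which needs no projections on $C_0(L)$, no approximation by compact sets and no Urysohn functions. The function at which the new operator attains its norm is given by a formula that does not involve the operator. The same tools show that the property passes to $(X,Y)$ for every isometric predual $X$ of an $L_1$-space. Those authors proved this for preduals of $\ell_1$ and left the general case open.
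\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem \cite{BP}, every functional on a Banach space is a limit of norm-attaining ones. Bollob\'as \cite{Bol} showed that a point at which the functional is almost normed can be approximated at the same time. The first problem was taken up for operators by Lindenstrauss \cite{L}, and the second one by Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}. This note concerns the version for compact operators studied in \cite{DGMM}.

Banach spaces are real or complex. The closed unit ball of $X$ is $B_X$, and $\cK(X,Y)$ is the space of compact operators from $X$ into $Y$. We consider the complete metric space
$$
\cP(X,Y)=B_{\cK(X,Y)}\times B_X,
$$
in which the distance from $(T,x)$ to $(S,w)$ is $\max\{\|T-S\|,\|x-w\|\}$.

\begin{mydef}[\cite{AAGM,DGMM}]\label{def}
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) \emph{for compact operators}, with the function $\eta:(0,1)\longrightarrow(0,1)$, if for $0<\eps<1$ every $(T,x)\in\cP(X,Y)$ with $\|Tx\|>1-\eta(\eps)$ is at distance less than $\eps$ from some $(S,w)\in\cP(X,Y)$ with $\|Sw\|=1$.
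\end{mydef}

The last equality forces $\|S\|=\|w\|=1$. It is customary to start with $\|T\|=\|x\|=1$ as well. This defines the same property, because normalizing $T$ and $x$ moves them by at most $1-\|Tx\|$ and does not decrease $\|Tx\|$.

Our aim is to give a simple proof of the following result \cite[Theorem~3.1]{DGMM}: {\slshape if $(c_0,Y)$ has the BPBp for compact operators, then $(C_0(L),Y)$ has it too, for every locally compact Hausdorff space $L$.}

Let us describe the earlier work. Following Johnson and Wolfe \cite{JW}, the authors of \cite[Proposition~3.2]{ABC} use the regularity of measures and Urysohn's lemma to build norm-one projections of $C_0(L)$ onto copies of $\ell_\infty^m$. With a further Urysohn function they settle the case of a uniformly convex $Y$ \cite[Theorem~3.3]{ABC}. The proof in \cite{DGMM} provides each projection with a suitable right inverse. It then applies an abstract transfer lemma, together with the fact, adapted from \cite{ACKLM}, that the pairs $(\ell_\infty^m,Y)$ have a common function $\eta$. A stronger approximation property of $C_0(L)$ and its dual was obtained later in \cite{GMMR}.

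In the proofs of \cite{ABC} and \cite{DGMM}, the hypothesis gives a finite sequence $u$ close to the averages of a function $f$ over certain sets. The work goes into producing a continuous function close to $f$ whose averages are exactly $u$. We avoid this task. By convexity, only the coordinates of $u$ of modulus one have to be matched. To match them, we fix the new function in advance, by truncating a multiple of $f$, and change the averages by a phase. The sets may then be arbitrary Borel sets, and the hypothesis is applied to $c_0$ itself. The use of a nearby function which is unimodular on the relevant set, and of multipliers to adjust measures, is familiar from the study of operators between $C(K)$-spaces; see \cite[Lemma~2.3]{ABC} and \cite[Section~3]{DR}.

Section~\ref{sec:tools} contains two elementary lemmas. In section~\ref{sec:applications} we deduce the following.
\begin{itemize}
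\item The theorem on $C_0(L)$ stated above (Theorem~\ref{thm:C0}). Its complete proof consists of the two lemmas and the half page which follows its statement.
\item The same conclusion for every $X$ whose dual is isometric to an $L_1$-space (Theorem~\ref{thm:predual}). The case $X^*=\ell_1$ is \cite[Theorem~3.6]{DGMM}, which rests on a structure theorem of Gasparis \cite{Gas} that we do not need. The general case is left open in \cite{DGMM}, and we know of no earlier solution.
\end{itemize}
For completeness, we end with direct proofs of the transfer theorems for vector-valued function spaces announced in the abstract of \cite{DGMM}. No result of that paper is used in any proof.

\section{The tools}\label{sec:tools}

The first lemma is the classical approximation by averages (compare \cite[Lemma~III.2.1]{DU} and \cite[Proposition~3.2]{ABC}), written as a factorization through $c_0$. The \emph{oscillation} of a function on a set is the diameter of the image of that set.

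\begin{lemma}\label{lem:factor}
Let $T\in B_{\cK(X,Y)}$, and suppose that $T^*(Y^*)$ lies in a subspace of $X^*$ which is isometrically identified with $L_1(\mu)$. Let $f$ be a bounded measurable function and let $\delta>0$. Then there are disjoint sets $E_1,\dots,E_m$ of finite positive measure, on each of which $f$ has oscillation at most $\delta$, and an operator $R\in B_{\cK(c_0,Y)}$ such that $\|T-RA\|\leq\delta$. Here $A:X\longrightarrow c_0$ is the contraction
$$
Ax=\bigl(\langle e_1,x\rangle,\dots,\langle e_m,x\rangle,0,0,\dots\bigr),\qquad e_k=\chi_{E_k}/\mu(E_k)\in X^*.
$$
\end{lemma}

\begin{proof}
Since $T^*$ is compact, $T^*(B_{Y^*})$ has a finite $\delta/2$-net made of integrable simple functions. Refining their level sets and discarding null sets, we obtain sets $E_k$ as in the statement such that the net lies in the span of $e_1,\dots,e_m$. The operator $Ph=\sum_k\bigl(\int_{E_k}h\,d\mu\bigr)e_k$ is a contraction on $L_1(\mu)$ which fixes the net, so $\|T^*-PT^*\|\leq\delta$.

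Extend the functional $h\longmapsto\int_{E_k}h\,d\mu$ to some $z_k\in X^{**}$. By the compactness of $T$, the vector $y_k=T^{**}z_k$ belongs to $Y$, and $y^*(y_k)=\int_{E_k}T^*y^*\,d\mu$ for $y^*\in Y^*$. Put $Ra=\sum_{k\leq m}a_ky_k$ for $a\in c_0$. Then $|y^*(Ra)|\leq\|a\|\,\|T^*y^*\|$, so $\|R\|\leq1$. Finally, $(RA)^*=PT^*$.
\end{proof}

The second lemma says that, at a point of $B_{c_0}$, norm attainment depends only on the coordinates of modulus one.

\begin{lemma}\label{lem:face}
Let $U:c_0\longrightarrow Y$ be a contraction and let $u\in B_{c_0}$ satisfy $\|Uu\|=1$. If $a\in B_{c_0}$ and $a_k=u_k$ whenever $|u_k|=1$, then $\|Ua\|=1$.
\end{lemma}

\begin{proof}
As $u\in c_0$, we have $\sup\{|u_k|:|u_k|<1\}<1$. Hence $b=u+t(u-a)$ belongs to $B_{c_0}$ for some $t>0$, and
\begin{equation*}
1+t=\|U(b+ta)\|\leq 1+t\|Ua\|\leq 1+t.\qedhere
\end{equation*}
\end{proof}

\section{Applications}\label{sec:applications}

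We begin with the main theorem, in a quantitative form.

\begin{theorem}\label{thm:C0}
Let $L$ be a locally compact Hausdorff space, and suppose that $(c_0,Y)$ has the BPBp for compact operators with the function $\eta$. Then $(C_0(L),Y)$ has the BPBp for compact operators with the function $\eps\longmapsto\eta(\eps/6)$.

More precisely, let $0<\eps<1/2$, let $(T,f)\in\cP(C_0(L),Y)$ satisfy $\|Tf\|>1-\eta(\eps)$, and put
$$
g=\frac{f}{\max\{|f|,\,1-2\eps\}}\in B_{C_0(L)}.
$$
Then $\|g-f\|\leq2\eps$, and there is a finite-rank operator $S$ with $\|S\|=\|Sg\|=1$ and $\|S-T\|<6\eps$.
\end{theorem}

\begin{proof}
We have $|g-f|=|g|\,\bigl(1-\max\{|f|,1-2\eps\}\bigr)\leq2\eps$.

View $C_0(L)^*$ as the space of regular Borel measures. Take a dense sequence $(\nu_n)$ in $T^*(B_{Y^*})$ and put $\mu=\sum_n2^{-n}|\nu_n|$. By the Radon-Nikod\'ym theorem, $T^*(Y^*)$ lies in the closed subspace $L_1(\mu)$ of $C_0(L)^*$. Choose $0<\delta<\eps$ with $\|Tf\|-\delta>1-\eta(\eps)$, and let $E_k$, $A$ and $R$ be given by Lemma~\ref{lem:factor}. Thus $(Af)_k$ is the average of $f$ over $E_k$ for $k\leq m$.

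Since $\|R(Af)\|>1-\eta(\eps)$, the hypothesis gives $(U,u)\in\cP(c_0,Y)$ with
$$
\|Uu\|=1,\qquad\|U-R\|<\eps,\qquad\|u-Af\|<\eps.
$$
The last inequality implies that
\begin{equation}\label{eq:u}
|f-u_k|<2\eps\ \text{ on }E_k\quad(k\leq m),\qquad\quad|u_k|<\eps\quad(k>m).
\end{equation}
Let $J=\{k:|u_k|=1\}$, which is a subset of $\{1,\dots,m\}$. If $k\in J$, then $|f|>1-2\eps$ on $E_k$. Therefore
$$
|g|=1\quad\text{and}\quad|u_k\overline g-1|=|u_k-g|<4\eps\qquad\text{on }E_k.
$$
Define $\widetilde A:C_0(L)\longrightarrow c_0$ by
$$
(\widetilde Ah)_k=\frac1{\mu(E_k)}\int_{E_k}u_k\overline g\,h\,d\mu\quad(k\in J),\qquad(\widetilde Ah)_k=(Ah)_k\quad(k\notin J).
$$
This is a finite-rank contraction with $\|\widetilde A-A\|\leq4\eps$, and $(\widetilde Ag)_k=u_k$ for $k\in J$. By Lemma~\ref{lem:face}, the contraction $S=U\widetilde A$ satisfies $\|Sg\|=1$. Moreover,
\begin{equation*}
\|S-T\|\leq\|\widetilde A-A\|+\|U-R\|+\|RA-T\|<6\eps.\qedhere
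\end{equation*}
\end{proof}

We turn to preduals of $L_1$-spaces.

\begin{theorem}\label{thm:predual}
Let $X$ be a Banach space whose dual is isometric to $L_1(\mu)$ for some positive measure $\mu$. If $(c_0,Y)$ has the BPBp for compact operators, then so does $(X,Y)$.
\end{theorem}

There is no truncation in such a space, so we find the new point in $X^{**}$ and bring it back to $X$. This causes an arbitrarily small error, which the next lemma removes. Iterations of this kind are standard in norm attainment; see \cite{L,JW} and \cite[Theorem~2.5]{ABC}.

\begin{lemma}\label{lem:iteration}
Suppose that for every $0<\eps<1$ there is $\gamma(\eps)>0$ with the following property: if $(T,x)\in\cP(X,Y)$ and $\|Tx\|>1-\gamma(\eps)$, then the supremum of $\|Sw\|$ over the pairs $(S,w)\in\cP(X,Y)$ within distance $\eps$ of $(T,x)$ is $1$. Then $(X,Y)$ has the BPBp for compact operators.
\end{lemma}

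\begin{proof}
Put $\eps_n=2^{-n-1}\eps$, and let $(T_1,x_1)\in\cP(X,Y)$ satisfy $\|T_1x_1\|>1-\gamma(\eps_1)$. Inductively, choose $(T_{n+1},x_{n+1})\in\cP(X,Y)$ within distance $\eps_n$ of $(T_n,x_n)$ and such that $\|T_{n+1}x_{n+1}\|>1-\min\{\gamma(\eps_{n+1}),1/n\}$. These pairs converge to some $(S,w)$ within distance $\eps/2$ of $(T_1,x_1)$, and $\|Sw\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:predual}]
Let $\eta$ be the function for $(c_0,Y)$, let $0<\eps<1$, and let $(T,x)\in\cP(X,Y)$ satisfy $\|Tx\|>1-\eta(\eps)$. The members of the separable space $T^*(Y^*)$ vanish off a common $\sigma$-finite set $\Omega_0$. On $L_1(\mu|_{\Omega_0})$, the functional $x$ is integration against a function $f$ with $|f|\leq1$. Apply Lemma~\ref{lem:factor} to $\mu|_{\Omega_0}$ and $f$, with $0<\delta<\eps$ and $\|Tx\|-\delta>1-\eta(\eps)$. As before, the hypothesis applied to $(R,Ax)$ gives a pair $(U,u)\in\cP(c_0,Y)$ satisfying $\|Uu\|=1$, $\|U-R\|<\eps$ and \eqref{eq:u}. Put $S=UA$ and $v=(u_1,\dots,u_m,0,0,\dots)$. Then $\|S-T\|<2\eps$, and $\|Uv\|=1$ by Lemma~\ref{lem:face}.

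With $E=\bigcup_kE_k$, define $z\in B_{X^{**}}$ by
$$
z(h)=\sum_{k\leq m}u_k\int_{E_k}h\,d\mu+\langle h-h\chi_E,x\rangle\qquad\bigl(h\in L_1(\mu)\bigr).
$$
Then $z(e_k)=u_k$ for $k\leq m$, and $\|z-x\|\leq2\eps$ by \eqref{eq:u}. By Goldstine's theorem, $z$ is in the weak$^*$ closure of $B_X$ and also in that of $x+2\eps B_X$. Hence $0$ is in the weak closure of the convex set
$$
\bigl\{(w-w',\,Aw-v)\,:\,w\in B_X,\ w'\in x+2\eps B_X\bigr\}\subset X\times c_0,
$$
and so in its norm closure. We thus find $w_n\in B_X$ with $\|w_n-x\|\leq3\eps$ and $Aw_n\longrightarrow v$, whence $\|Sw_n\|\longrightarrow1$. Lemma~\ref{lem:iteration} now applies with $\gamma(\eps)=\eta(\eps/3)$.
\end{proof}

If $Y$ is uniformly convex, then $(c_0,Y)$ has the BPBp for compact operators \cite[Theorem~3.3]{ABC}. This gives the following consequence.

\begin{cor}
If $X^*$ is isometric to an $L_1$-space and $Y$ is uniformly convex, then $(X,Y)$ has the BPBp for compact operators.
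\end{cor}

The last result collects \cite[Theorems~3.9 and~3.15]{DGMM} and is independent of the preceding ones. Parts (a) and (b) are shortened forms of the averaging arguments given there. In (c), we change the operator on a single small set instead of using projections.

\begin{theorem}
Let $X$, $Y$ be Banach spaces, let $\mu$ be a positive measure and let $K$ be a compact Hausdorff space. The BPBp for compact operators passes
\begin{enumerate}
\item[(a)] from $(\ell_1(X),Y)$ to $(L_1(\mu,X),Y)$, if $X^*$ has the Radon-Nikod\'ym property;
\item[(b)] from $(X,\ell_p(Y))$ to $(X,L_p(\mu,Y))$, if $1\leq p<\infty$ and $L_1(\mu)$ is infinite-dimensional;
\item[(c)] from $(X,Y)$ to $(X,C(K,Y))$ and, if $\mu$ is $\sigma$-finite, to $(X,L_\infty(\mu,Y))$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case let $\eta$ be the function for the first pair, and let $0<\eps<1$.

(a). Let $(T,f)\in\cP(L_1(\mu,X),Y)$ satisfy $\|Tf\|>1-\eta(\eps)$. Moving $f$ by less than $\eps$, we may assume that it is simple, so that $E=\{f\neq0\}$ has finite measure. Let $T_E$ be the restriction of $T$ to $L_1(\mu|_E,X)$. The dual of this space is $L_\infty(\mu|_E,X^*)$ by \cite[Theorem~IV.1.1]{DU}. Take a finite $\eps$-net for $T_E^*(B_{Y^*})$. By strong measurability, $E$ splits, up to a null set, into sets $E_k$ ($k\in I\subset\N$) of positive measure, on each of which $f$ is constant and the members of the net have oscillation at most $\eps$. Define contractions $A:L_1(\mu,X)\longrightarrow\ell_1(X)$ and $B:\ell_1(X)\longrightarrow L_1(\mu,X)$ by
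$$
Ah=\Bigl(\int_{E_k}h\,d\mu\Bigr)_{k\in I}\ \text{ (zero off $I$)},\qquad Ba=\sum_{k\in I}a_k\frac{\chi_{E_k}}{\mu(E_k)}.
$$
Then $BAf=f$. On $L_1(\mu|_E,X)$, the adjoint of $BA$ averages over the sets $E_k$, so it moves each member of the net by at most $\eps$. Thus $\|T(h\chi_E)-TBAh\|\leq3\eps\|h\|$ for every $h$.

Take $(U,u)\in\cP(\ell_1(X),Y)$ at distance less than $\eps$ from $(TB,Af)$ with $\|Uu\|=1$. Let $v$ agree with $u$ on $I$ and vanish elsewhere. Since $1-\|v\|=\|u-v\|\leq\|u-Af\|<1$, we have $\|Uv\|=\|v\|>0$. Put
$$
g=Bv/\|v\|,\qquad Sh=UAh+T(h-h\chi_E).
$$
Then $S$ is a compact contraction, $\|g\|=\|Sg\|=1$ and $\|S-T\|<4\eps$. Also, $\|g-f\|\leq1-\|v\|+\|v-Af\|=\|u-Af\|<\eps$.

In the remaining cases, start with a compact contraction $T$ on $X$ and $x\in B_X$. Suppose that $\|Tx\|>1-\eta(\eps)$, and choose $0<\delta<\eps$ with $\|Tx\|-3\delta>1-\eta(\eps)$.

(b). Take a finite $\delta$-net for $T(B_X)$ made of simple functions in $L_p(\mu,Y)$. As $L_1(\mu)$ is infinite-dimensional, there is an infinite disjoint sequence of sets of finite positive measure. Form the common refinement of this sequence and of the nonzero level sets of the net, and discard null sets. This gives an infinite disjoint sequence $(E_k)$ of sets of finite positive measure. The net lies in the subspace $Z$ of functions which are constant on each $E_k$ and vanish off their union, and $Z$ is isometric to $\ell_p(Y)$. Averaging over the sets $E_k$ is a contractive projection $P$ onto $Z$, so $\|T-PT\|\leq2\delta$. The hypothesis, applied to $(PT,x)\in\cP(X,Z)$, gives the required pair within distance $3\eps$ of $(T,x)$.

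(c). For $C(K,Y)$, write $T_th=(Th)(t)$. The map $t\longmapsto T_t$ is norm continuous because $T(B_X)$ is equicontinuous. Choose $s\in K$ with $\|T_sx\|>1-\eta(\eps)$, and put $V=T_s$ and $\varphi(t)=\max\{0,1-\|T_t-V\|/\eps\}$.

For $L_\infty(\mu,Y)$, fix a finite $\delta$-net for $T(B_X)$. By strong measurability and $\sigma$-finiteness, there is a set $E$ of finite positive measure on which $\|(Tx)(t)\|>1-\eta(\eps)+3\delta$ and the members of the net have oscillation at most $\delta$. Let $Vh$ be the average of $Th$ over $E$, and put $\varphi=\chi_E$. For $h\in B_X$ we have $\|(Th)(t)-Vh\|\leq3\delta$ almost everywhere on $E$.

In both cases $(V,x)\in\cP(X,Y)$ and $\|Vx\|>1-\eta(\eps)$. Take $(U,w)\in\cP(X,Y)$ at distance less than $\eps$ from $(V,x)$ with $\|Uw\|=1$, and put
$$
(Sh)(t)=\bigl(1-\varphi(t)\bigr)(Th)(t)+\varphi(t)\,Uh.
$$
Then $S$ is a compact contraction and $\|S-T\|<4\eps$. Finally, $\|Sw\|=1$, since $Sw$ takes the value $Uw$ at $s$ in the first case and on $E$ in the second.
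\end{proof}

\end{document}
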